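\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P^1}
\newcommand{\Cal}{\mathcal{C}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dif}{\mathrm{d}}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The Ward transform and the mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Pantilie's Ward transform for $\rho$-quaternionic
manifolds, with an arbitrary complex Lie group as structural group. Its one delicate
step, the holomorphic dependence of the trivialisations on the twistor sphere, is
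reduced to the mean value property and a geometric series. The proof needs no
deformation theory, direct images or factorisation theorem.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

Ward's construction \cite{Ward} turns a holomorphic bundle over a twistor space $Z$,
trivial on each twistor sphere, into an anti-self-dual connection over the space $M$
of these spheres. It passes through the manifold $Y$ of incident pairs, with its
projections $\pi:Y\to M$ and $\psi:Y\to Z$, and it rests on three facts (see
\cite[Chapter 2]{Manin}):
\begin{enumerate}
\item a bundle over $Y$ which is trivial on each fibre of $\pi$ is pulled back
from $M$;
\item connections on a bundle over $M$ correspond to partial connections on its
pull back, along the fibres of $\psi$;
\item if the fibres of $\psi$ are simply connected, a bundle with a flat partial
connection along them is pulled back from $Z$.
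\end{enumerate}

Pantilie \cite[Theorem 3.4]{Pan-PW} extended the construction to principal bundles
over $\rho$-quaternionic manifolds (for related results on vector bundles, see
\cite{Biel}, \cite{BiePet}). He first proves an infinitesimal Ward transform. He then
applies, to the total space of the bundle, the correspondence of \cite{Pan-qgfs}
between $\rho$-quaternionic manifolds and embedded spheres. That correspondence relies
on Kodaira's deformation theory \cite{Kod}, on direct image theorems and on the
Birkhoff--Grothendieck theorem. The shortest treatment known to us is a later one by
the same author \cite[Proposition 2.3, Corollary 3.1]{Pan-rev}. It follows the
classical plan, proves (2), and leaves (1) and (3) implicit.

Now (2) and (3) come down to the theorems of Liouville and Frobenius. The analytic
difficulty is in (1): the trivialisations are given one sphere at a time, and they
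have to be chosen holomorphically in the point of $M$. For vector bundles, this is
usually drawn from Grauert's theorem on direct images \cite{GraRem}, or from the
Birkhoff factorisation with parameters (see \cite{MasWoo}). For a general group one
can appeal to \cite{Kod}.

\emph{How much analysis does {\rm(1)} require?} We show that the mean value property
is enough. In place of the trivialisations we consider the connections they define,
which are unique. The value of a holomorphic one-form on the round sphere is
$(1+r^2)^{-1}$ times its average over a small circle. As this factor is less than one,
\emph{the connection on a twistor sphere is the fixed point of a contraction which
depends holomorphically on the sphere}. So it is the sum of a geometric series with
holomorphic terms, and (1) becomes a case of (3).

Only this argument is claimed as new. The plan (1)--(3) is classical,
Proposition \ref{prop:linear} is a special case of \cite[Proposition 2.3]{Pan-rev},
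and Lemma \ref{lem:descent} is standard. The iteration of local averages goes back to
the methods of Schwarz and Poincar\'e in potential theory. The passage from
connections on the fibres to a relative connection has been studied, for general
families, in \cite{BisSin} and \cite{PodSin}.

Section \ref{section:connections} recalls the definitions and proves (2).
Section \ref{section:descent} proves (3) and (1). Section \ref{section:Ward} deduces
the Ward transform (Theorem \ref{thm:Ward}). The functoriality on which the proof in
\cite{Pan-PW} is based then follows as Corollary \ref{cor:functorial}. The Appendix,
which is independent of the proof, concerns one of the applications given in
\cite{Pan-PW}.

\section{$\rho$-quaternionic manifolds and $\rho$-connections}
\label{section:connections}

Manifolds, bundles and maps are holomorphic, apart from some auxiliary maps in the
proofs of Section \ref{section:descent}. Throughout, $G$ is any complex Lie group and
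$\g$ is its Lie algebra. Simply connected spaces are understood to be connected. The
definitions are those of \cite{Pan-qgfs} and \cite{Pan-PW}.

\begin{defn}
Let $\rho:E\to TM$ be a morphism of vector bundles over $M$. A \emph{principal
$\rho$-connection} on a principal bundle $(P,M,G)$ is a morphism $c_P:E\to TP/G$ which
lifts $\rho$.
\end{defn}

A local section $\sigma$ of $P$ identifies $TP/G$ with $TM\oplus\g$. Then
$c_P=(\rho,-A)$, where $A$, the \emph{connection form}, is a $\g$-valued linear form
on $E$. If $\sigma$ is replaced by $\sigma g$, then $A$ is replaced by
\begin{equation}\label{e:gauge}
\Ad(g^{-1})A+(g^{-1}\dif g)\circ\rho\,.
\end{equation}

When $\rho$ is the inclusion of an integrable distribution, we speak of a
\emph{partial connection} along that distribution. It is \emph{flat} if it is flat
over each leaf. By the Frobenius theorem, this holds if and only if near each point
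there is a \emph{horizontal} section, that is, one whose connection form is zero.

A vector bundle $E$ over $M$ is \emph{quaternionic} if it is locally
$\C^2\otimes\C^k$, with transition maps $a\otimes b$, where $a\in{\rm SL}(2,\C)$ and
$b\in{\rm GL}(k,\C)$. The projective lines of the first factor form a sphere bundle
$\pi:Y\to M$, with fibres $Y_x$. A point $y=(x,[u])$ of $Y$ determines the subspace
$E_y=u\otimes\C^k$ of $E_x$.

\begin{defn}
Let $E$ be a quaternionic vector bundle, and let $\rho:E\to TM$ be injective on each
$E_y$. Let $c:\pi^*E\to TY$ be induced by a principal $\rho$-connection on the bundle
of quaternionic frames of $E$; in particular, $\dif\pi\circ c=\rho$. Then
$(M,E,\rho,c)$ is a \emph{$\rho$-quaternionic manifold} if the distribution
$\Cal_y=c(E_y)$ is integrable.

A \emph{twistor space} for it is given by a surjective submersion $\psi:Y\to Z$, with
$\ker\dif\psi=\Cal$, which is injective on each $Y_x$. The images $\psi(Y_x)$ are the
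\emph{twistor spheres}.
\end{defn}

Since $\rho$ is injective on $E_y$, the map $c:E_y\to\Cal_y$ is an isomorphism, and
$\Cal\cap\ker\dif\pi=0$. Hence $\psi$ maps each $Y_x$ isomorphically onto its twistor
sphere.

A principal $\rho$-connection $c_P$ on $P$, with connection forms $A$, pulls back to a
partial connection $\pi^*c_P$ on $\pi^*P$, along $\Cal$. Its connection forms $\alpha$
are defined by
\begin{equation}\label{e:pullback}
\alpha\bigl(c(e)\bigr)=A(e)\qquad(y\in Y,\ e\in E_y).
\end{equation}
This is consistent with \eqref{e:gauge}, because $\dif\pi\circ c=\rho$.

\begin{defn}
The principal $\rho$-connection $c_P$ is \emph{anti-self-dual} if $\pi^*c_P$ is flat.
\end{defn}

As $\pi$ immerses the leaves of $\Cal$, with tangent spaces $\rho(E_y)$, this says that
$c_P$ is flat over the local images of the leaves, as in
\cite[Definition 3.3]{Pan-PW}.

\begin{prop}\label{prop:linear}
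The map $c_P\mapsto\pi^*c_P$ is a bijection from the principal $\rho$-connections on
$P$ onto the partial connections on $\pi^*P$ along $\Cal$.
\end{prop}

\begin{proof}
The assertion is local on $M$, so let $P$ and $E$ be trivial. We must show that, given
$\alpha$, equation \eqref{e:pullback} has a unique solution $A$. The function
$$(x,u,v)\longmapsto\alpha_{(x,[u])}\bigl(c(u\otimes v)\bigr)
\qquad(u\in\C^2\setminus\{0\},\ v\in\C^k)$$
is holomorphic, linear in $v$, and homogeneous of degree one in $u$. By Liouville's
theorem it is linear in $u$. So it equals $A_x(u\otimes v)$ for a unique linear form
$A_x$. Letting $u$ run through a basis of $\C^2$ shows that $A_x$ is holomorphic
in $x$.
\end{proof}

\section{Descent and the mean value property}\label{section:descent}

Let $f:Y\to X$ be a surjective submersion, and let $P$ be a principal bundle over $X$.
Then $f^*P$ has a \emph{canonical} flat partial connection along $\ker\dif f$, for
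which the pull backs of the local sections of $P$ are horizontal.

\begin{lem}\label{lem:descent}
Suppose that the fibres of $f$ are simply connected.

{\rm(i)} Any principal bundle $(Q,Y,G)$ with a flat partial connection along
$\ker\dif f$ is isomorphic to some $f^*P$, with its canonical partial connection.

{\rm(ii)} Any isomorphism $f^*P\to f^*P'$ which preserves the canonical partial
connections is the pull back of a unique isomorphism $P\to P'$.
\end{lem}

\begin{proof}
Let $V\subseteq X$ be open. By \eqref{e:gauge}, two horizontal sections over
$f^{-1}(V)$ differ by a map to $G$ which is constant on the fibres. As $f$ has local
sections, this map is the pull back of a holomorphic map $V\to G$. This proves (ii).
It also reduces (i) to finding horizontal sections of $Q$ over $f^{-1}(V)$ for all
small $V$, since their ratios then give a cocycle defining $P$.

Choose a section $s:V\to Y$ of $f$ and a section of $s^*Q$. Parallel transport in the
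simply connected fibres extends the latter to a section $\tau$ of $Q$ over
$f^{-1}(V)$, horizontal on each fibre. It remains to see that $\tau$ is holomorphic.

Cover $f^{-1}(V)$ by charts $W\times(\text{ball})$ in which $f$ is the first projection
and $Q$ has a horizontal section $\sigma$. In such a chart,
$\tau=\sigma\cdot(h\circ f)$ for some map $h:W\to G$. For $x\in W$, therefore, $\tau$
is holomorphic near all points of $\{x\}\times(\text{ball})$ or near none, according
as $h$ is or is not holomorphic near $x$. The first case holds in a chart containing
$s(x)$, because $\tau\circ s$ is holomorphic. As $f^{-1}(x)$ is connected, it holds in
every chart which meets $f^{-1}(x)$.
\end{proof}

We now come to the main step. We shall use Osgood's theorem \cite{Osg}: a locally
bounded function which is holomorphic in each variable separately is holomorphic.

Write a one-form on an open subset of $\CP$ as $f(u)(u_1\dif u_2-u_2\dif u_1)$, where
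the \emph{coefficient} $f$ is holomorphic and homogeneous of degree $-2$. Let
$\Sigma\subseteq\C^2$ be the unit sphere, and fix $r>0$. For $u\in\Sigma$, put
$u^\perp=(-\bar u_2,\bar u_1)$ and
$$D_u=\bigl\{[u+rtu^\perp]:|t|\leq1\bigr\},\qquad
u_t=\frac{u+rtu^\perp}{\sqrt{1+r^2}}\in\Sigma\quad(|t|=1).$$
Thus $D_u$ is a closed round disc with centre $[u]$, whose radius depends only on $r$
and tends to zero with it. If the form is defined near $D_u$, the mean value property
of $t\mapsto f(u+rtu^\perp)$ and the homogeneity of $f$ give
\begin{equation}\label{e:mean}
f(u)=\frac{1}{1+r^2}\int_{|t|=1}f(u_t)\,\dif m(t),
\end{equation}
where $m$ is the normalised arc length. In particular, on taking $u$ where $|f|$ is
largest on $\Sigma$, we see that a one-form defined on all of $\CP$ is zero.

\begin{prop}\label{prop:mean}
Let $\pi:Y\to M$ be a locally trivial bundle with fibre $\CP$. If a principal bundle
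$(Q,Y,G)$ is trivial over each fibre of $\pi$, then it has exactly one partial
connection along $\ker\dif\pi$.
\end{prop}

\begin{proof}
Since $Q|_{Y_x}$ is trivial and $Y_x$ has no nonzero one-forms, $Q|_{Y_x}$ has exactly
one connection $\nabla_x$. We have to show that $\nabla_x$ is holomorphic in $x$. Fix
$x_0\in M$ and a section $s$ of $Q|_{Y_{x_0}}$. We work in $B\times\CP$, where $B$ is a
small ball about $x_0$.

Near each point of $Y_{x_0}$, we can extend $s$ to a local section of $Q$: take any
local section and multiply it by a suitable $G$-valued function of the second
variable. Hence, for $B$ small, there are a finite open cover $U_1,\dots,U_n$ of $\CP$
and sections $\sigma_j$ of $Q$, defined near the closure of $B\times U_j$, which agree
with $s$ for $x=x_0$. Let $a_j(x,u)$ be the coefficient of the connection form of
$\nabla_x$ with respect to $\sigma_j$. By \eqref{e:gauge},
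\begin{equation}\label{e:transition}
a_j=R_{jl}\,a_l+b_{jl}\qquad(x\in B,\ [u]\in U_j\cap U_l),
\end{equation}
where $R_{jl}$ and $b_{jl}$ depend only on $\sigma_j$ and $\sigma_l$. They are
holomorphic in $(x,u)$ and bounded for $u\in\Sigma$, and $R_{jl}$ is the identity of
$\g$ for $x=x_0$.

Choose $r$ so small that each $D_u$ lies in some $U_j$, and let $j(u)$ be the first
such index; this is a Borel function on $\Sigma$. Fix a norm on $\g$, and shrink $B$
until $\|R_{jl}\|\leq1+r^2/2$ for all $j$ and $l$. For each $x\in B$, the function
$$a(x,u)=a_{j(u)}(x,u)$$
is a bounded Borel function of $u\in\Sigma$. Applying \eqref{e:mean} to $a_{j(u)}$, and
then \eqref{e:transition}, we obtain
$$a(x,u)=\frac{1}{1+r^2}\int_{|t|=1}
\bigl(R_{jl}(x,u_t)\,a(x,u_t)+b_{jl}(x,u_t)\bigr)\,\dif m(t),$$
where $j=j(u)$ and $l=j(u_t)$.

This equation has the form $a(x,\cdot)=K_x\,a(x,\cdot)+\beta_x$ in the space of bounded
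Borel maps $\Sigma\to\g$, with the supremum norm. Here $\beta_x$ is bounded uniformly
in $x$, and the linear operator $K_x$ satisfies
$$\|K_x\|\leq\frac{1+r^2/2}{1+r^2}<1.$$
Consequently,
$$a(x,u)=\sum_{p=0}^{\infty}\bigl(K_x^{\,p}\beta_x\bigr)(u),$$
uniformly on $B\times\Sigma$. For fixed $u$, each term is holomorphic in $x$: by
induction on $p$, it is the integral of a bounded function which is holomorphic
in $x$.

Thus $a$ is bounded and holomorphic in $x$. By \eqref{e:transition}, with $l=j(u)$, so
is each $a_j$. As $a_j$ is also holomorphic in $u$, Osgood's theorem completes the
proof.
\end{proof}

\section{The Ward transform}\label{section:Ward}

Let $(M,E,\rho,c)$ be a $\rho$-quaternionic manifold with twistor space $\psi:Y\to Z$.
Consider a principal bundle $(\Pa,Z,G)$, and a principal bundle $(P,M,G)$ with a
principal $\rho$-connection $c_P$. We write
\begin{equation}\label{e:Ward}
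\psi^*\Pa=\pi^*P
\end{equation}
for an isomorphism which carries the canonical partial connection of $\psi^*\Pa$ to
$\pi^*c_P$. (This is how the equality is to be read in \cite{Pan-PW} too, since the
bundles alone cannot determine $c_P$.) Uniqueness is meant up to a unique isomorphism
compatible with \eqref{e:Ward}.

\begin{thm}[{Pantilie \cite[Theorem 3.4]{Pan-PW}}]\label{thm:Ward}
{\rm(i)} If $\Pa$ is trivial over each twistor sphere, then \eqref{e:Ward} holds for a
unique pair $(P,c_P)$, and $c_P$ is anti-self-dual.

{\rm(ii)} Suppose that $\psi$ has simply connected fibres. If $c_P$ is anti-self-dual,
then \eqref{e:Ward} holds for a unique $\Pa$, and $\Pa$ is trivial over each twistor
sphere.
\end{thm}

\begin{proof}
(i) The bundle $\psi^*\Pa$ is trivial over each $Y_x$. By Proposition \ref{prop:mean},
it has a unique partial connection along $\ker\dif\pi$, which is flat because the
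fibres are curves. Lemma \ref{lem:descent}, applied to $\pi$, identifies $\psi^*\Pa$
with some $\pi^*P$. By Proposition \ref{prop:linear}, the canonical partial connection
along $\Cal=\ker\dif\psi$ is $\pi^*c_P$ for a unique $c_P$. As it is flat, $c_P$ is
anti-self-dual.

Let $(P',c_{P'})$ be another solution. The resulting isomorphism $\pi^*P\to\pi^*P'$
preserves the partial connections along $\ker\dif\pi$, since these are unique. By
Lemma \ref{lem:descent}(ii), it comes from a unique isomorphism $P\to P'$. This carries
$c_P$ to $c_{P'}$, by Proposition \ref{prop:linear}.

(ii) The partial connection $\pi^*c_P$ is flat, so Lemma \ref{lem:descent}, applied to
$\psi$, gives the existence and the uniqueness of $\Pa$. Finally, $\pi^*P$ is trivial
over $Y_x$, which $\psi$ maps isomorphically onto the twistor sphere of $x$.
\end{proof}

\begin{cor}\label{cor:functorial}
If \eqref{e:Ward} holds, then $P$ is a $\rho$-quaternionic manifold with twistor
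space $\Pa$.
\end{cor}

\begin{proof}
Let $\varphi:P\to M$ be the projection, and regard $c_P$ as a $G$-invariant morphism
$\rho':\varphi^*E\to TP$. It is injective on each $E_y$, because
$\dif\varphi\circ\rho'=\rho$. The sphere bundle of $\varphi^*E$ is
$Y\times_MP=\pi^*P$. On it, the pull back of the principal $\rho$-connection which
defines $c$ induces $c'=(c,\rho')$.

The spaces $c'(E_y)$ form the horizontal distribution of $\pi^*c_P$. By
\eqref{e:Ward}, this is the kernel of the differential of the surjective submersion
$\psi^*\Pa\to\Pa$. This submersion covers $\psi$, so it is injective on each sphere
$Y_x\times\{p\}$, where $\varphi(p)=x$.
\end{proof}

\appendix
\section{}

We have not tried to simplify the application \cite[Theorem 4.2]{Pan-PW}, because, as
stated in the arXiv text, it needs a further hypothesis. It concerns a surface $Z$
fibred over $\CP$, whose twistor spheres are sections with positive normal bundle. It
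asserts that if $P$ is hypercomplex, of dimension at least $8$ and divisible by $4$,
then $P$ has a compatible hyper-K\"ahler metric.

\begin{exm}
Define $Z$, and a principal $\C^3$-bundle $\Pa$ over it, near the sphere
$S=\{\eta=0,\,t=0\}$, by gluing two charts over $|\zeta|<2$ and $|\zeta'|<2$:
$$\zeta'=1/\zeta,\qquad\eta'=\zeta^{-4}(\eta+\eta^3/\zeta),\qquad
t'_b=t_b+\zeta^{-b}\eta\quad(b=1,2,3).$$
As $H^1(\CP,\ol)=0$, the bundle is trivial over every sphere. The normal bundle of $S$
in $Z$ is $\ol(4)$. Its normal bundle $N$ in $\Pa$ has degree $4$, and is obtained by
omitting the term in $\eta^3$. For a section of $N(-2)$, we have
$(\eta',t')=O(\zeta^{-2})$ at infinity. Then $\eta$ is a polynomial of degree at most
two, and the coefficients of $\zeta^{-1}$ in the $t'_b$ show that $\eta=0$; hence also
$t=0$. Thus $N=4\ol(1)$, and the spheres near $S$ form a hypercomplex manifold $P$ of
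dimension $8$ (see \cite{Pan-qgfs}).

A compatible hyper-K\"ahler metric would give, near $S$, an $\ol(2)$-valued symplectic
form on the fibres of $\Pa\to\CP$ \cite{HKLR}. Its square would be an $\ol(4)$-valued
volume form. The Jacobian of the gluing map is $\zeta^{-4}(1+3\eta^2/\zeta)$, so we
would have
$$\log(1+3\eta^2/\zeta)=h(\zeta,\eta,t)-h'(\zeta',\eta',t'),$$
with $h$ and $h'$ holomorphic in the two charts. Expand in the fibre coordinates. The
terms of order zero agree. The linear terms define a section of $N^*$, so they vanish.
Evaluate the quadratic terms on the vector $\eta=1$, $t=0$ of $N$, for which
$\eta'=\zeta^{-4}$ and $t'_b=\zeta^{-b}$. We find that $3/\zeta$ is the difference of a
function holomorphic for $|\zeta|<2$ and a function holomorphic for $|\zeta|>1/2$ which
is $O(\zeta^{-2})$ at infinity. Comparing the coefficients of $\zeta^{-1}$ gives a
contradiction.
\end{exm}

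\end{document}
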